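# First-Order Logic with Counting: Hanf Normal Forms of Optimal Size and Radius

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuske and Schweikardt showed that, on structures of bounded degree, every formula of the counting logic $\mathrm{FOCN}(\mathbf P)$ is equivalent to a formula in Hanf normal form. Their construction takes 5-fold exponential time. For binding width $w$ and binding rank $q$, it gives a locality radius below $(2w+1)^q$.

We compute the normal form in 4-fold exponential time without increasing the nesting depth of number quantifiers, and in 3-fold exponential time if this depth may be linear in the input. In both cases the radius is below $(w+1)^q$, which is exactly optimal. Both running times are matched by lower bounds on the size of the output, and the linear depth is optimal up to a logarithmic factor. We also obtain the following:

- Weak Hanf normal forms are 4-fold exponentially large for every unary predicate that is not ultimately periodic.
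- Model checking and dynamic counting of query results for $\mathrm{FOC}(\mathbf P)$ on bounded degree have 3-fold instead of 5-fold exponential parameter dependence.

## 1 Introduction

On structures of bounded degree, the truth of a first-order sentence depends only on how often each neighbourhood type occurs [Han65, FSV95]. A *Hanf normal form* makes this dependence explicit. Bollig and Kuske [BK12] computed such normal forms in 3-fold exponential time and proved this optimal. Heimberg, Kuske, and Schweikardt [HKS16] extended the algorithm to ultimately periodic counting quantifiers.

Kuske and Schweikardt [KS17] then treated the logic $\mathrm{FOCN}(\mathbf P)$. It counts tuples, forms polynomials, quantifies over numbers, and applies arbitrary numerical predicates. Their construction needs 5-fold exponential time. Their 4-fold exponential lower bound covers only normal forms with linear terms and without number variables, and only predicates with a property called *richness*. For the general normal form, this left the choice between towers of height three, four, and five.

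Later work has developed Gaifman normal forms for counting logics [KS18], and locality theorems and algorithms for restricted counting logics on structures of unbounded degree [GS18, BGLS26, BLS26]. To our knowledge, the bounds of [KS17] have not been improved.

Our main result is that the height of the tower depends on the use of number quantifiers.

- If the number quantifier rank must not grow, as in [KS17], the height is four. The lower bound allows arbitrary polynomials in the normal form and uses only the predicate $\le$.
- If the number quantifier rank may grow, the height is three. A linear rank suffices, and in general no constant rank does.
- In both cases, the locality radius drops from $(2w+1)^q-1$ to the optimal value $(w+1)^q-1$.
- For weak Hanf normal forms, richness can be replaced by the exact condition: the predicate is not ultimately periodic. This covers the primes, the squares, and the powers of two.

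Both algorithms first build a small intermediate form in which truth values may occur as coefficients of polynomials. One removes these coefficients by case distinction. The other guesses the value of each sum and verifies it by a modular test whose quantifier depth does not depend on the number of summands.

Sections 2 and 3 recall the logic and the normal form, and state the results. Section 4 contains the constructions, Section 5 the applications, and Section 6 the lower bounds.

## 2 First-order logic with counting and numerical predicates

We use the definitions of [KS17]. Let $\exp_0(n)=n$ and $\exp_{k+1}(n)=2^{\exp_k(n)}$. Logarithms have base 2. Signatures $\sigma$ are finite and relational, and $\|\sigma\|$ is the sum of the arities. Structures $\mathcal A$ have a finite non-empty universe $A$.

A *numerical predicate collection* $\mathbf P$ is a countable set of names $\mathsf P$, each denoting a subset of some $\mathbb Z^m$. There are *structure variables* $x,y,\dots$, denoting elements, and *number variables* $\kappa,\lambda,\dots$, denoting integers.

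**Definition 2.1.** The *formulas* and *counting terms* of $\mathrm{FOCN}(\mathbf P)[\sigma]$ are generated as follows.

1. The atoms $x{=}y$ and $R(\bar x)$, for $R\in\sigma$, are formulas. Formulas are closed under $\neg$, $\vee$, and $\exists y$.
2. If $\mathsf P\in\mathbf P$ has arity $m$ and $t_1,\dots,t_m$ are counting terms, then $\mathsf P(t_1,\dots,t_m)$ is a formula.
3. If $\theta$ is a formula and $\bar y$ is a non-empty tuple of distinct structure variables, then $\#\bar y.\theta$ is a counting term. It denotes the number of values of $\bar y$ that satisfy $\theta$.
4. Integers and number variables are counting terms. Counting terms are closed under $+$ and $\cdot$.
5. If $\theta$ is a formula, so is $\exists\kappa\,\theta$, where $\kappa$ ranges over $\{0,\dots,|A|\}$.

$\mathrm{FOC}(\mathbf P)$ is the fragment without number variables. In $\mathrm{FO}(\mathbf P)$, moreover, predicates are applied only to terms of the form $\#(y).\theta-k$.

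The predicate $\mathsf P_\le$ denotes the order of $\mathbb Z$, and $\mathsf P_\exists$ denotes the positive integers. With $\mathsf P_\exists$ one can express inequalities between terms, as well as *true* and *false*.

An *expression* $\xi$ is a formula or a counting term. Its size $\|\xi\|$ is its length as a word, with integers written in binary. Regard $\exists y\,\theta$ as $\mathsf P_\exists(\#(y).\theta)$. Then:

- the *binding rank* $\mathrm{br}(\xi)$ is the nesting depth of $\#$;
- the *binding width* $\mathrm{bw}(\xi)$ is the largest length of a tuple bound by $\#$, or 0 if there is none;
- the *number quantifier rank* $\mathrm{nqr}(\xi)$ is the nesting depth of number quantifiers.

We need one further measure.

**Definition 2.2.** The *reach* $D(\xi)$ is 1 for relational atoms, equalities, integers, and number variables. We put $D(\#\bar y.\theta)=(|\bar y|+1)\cdot D(\theta)$. For all other expressions, the reach is the maximum reach of the immediate subexpressions.

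By induction,
$$D(\xi)\le(\mathrm{bw}(\xi)+1)^{\mathrm{br}(\xi)}\qquad\text{and}\qquad D(\xi)\le 2^{\|\xi\|}.$$

## 3 Hanf Normal Form

### Types and spheres

Distances and degrees refer to the Gaifman graph, in which two distinct elements are adjacent if they occur together in a tuple of a relation. A structure is *$d$-bounded* if its degree is at most $d$. Two formulas are *$d$-equivalent* if they agree on all $d$-bounded structures under all assignments.

Let $N_r(\bar a)$ be the set of elements at distance at most $r$ from some entry of $\bar a$. The *sphere* $\mathcal N_r(\bar a)$ is the substructure induced on this set, with $\bar a$ as its *centres*. Spheres of radius $r$ are also called *$r$-types*.

Fix a list $\mathcal L_r(k)$ containing one representative of every isomorphism class of $d$-bounded $r$-types with $k$ centres. For an $r$-type $\alpha$, the first-order *sphere-formula* $\mathrm{sph}_\alpha(\bar x)$ says that $\mathcal N_r(\bar x)\cong\alpha$.

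### 3.1 The normal form and the known bounds

A *basic counting term* has the form $\#(y).\mathrm{sph}_\alpha(y)$. A *simple counting term* is built from basic counting terms, number variables, and integers by $+$ and $\cdot$.

A *numerical condition* ("numerical oc-type condition" in [KS17]) is obtained by applying predicates from $\mathbf P\cup\{\mathsf P_\exists\}$ to simple counting terms, and then closing under Boolean operations and number quantifiers. A formula in *Hanf normal form*, or *hnf-formula*, is a Boolean combination of numerical conditions and sphere-formulas. Its *locality radius* is the largest radius of a type occurring in it.

For unary predicates, a *weak hnf-formula* is a Boolean combination of sphere-formulas and conditions
$$\mathsf P\Big(\#(y).\bigvee_{\alpha\in T}\mathrm{sph}_\alpha(y)\;-\;k\Big),\tag{1}$$
where $T$ is a set of types of equal radius. We allow any $k\in\mathbb Z$, whereas [KS17] writes $k\in\mathbb N$. Negative $k$ arise from terms such as $\#(y).(y{=}x\vee X(y))$.

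Throughout, $\ell:=\|\varphi\|+\|\sigma\|$ for the input formula $\varphi$.

**Theorem 3.1** ([HKS16]; see [KS17, Theorem 3.1]). *Let $\mathbf U$ be the collection of ultimately periodic subsets of $\mathbb N$, each named by its preperiod and period words. For $d\ge2$ and $\varphi\in\mathrm{FO}(\mathbf U)[\sigma]$, a $d$-equivalent weak hnf-formula over $\mathbf U$ can be computed in time $\exp_3(O(\ell)+\log\log d)$.*

**Theorem 3.2** ([KS17, Theorem 3.2]). *For $d\ge2$ and $\varphi\in\mathrm{FOCN}(\mathbf P)[\sigma]$, a $d$-equivalent hnf-formula $\psi$ with $\mathrm{nqr}(\psi)\le\mathrm{nqr}(\varphi)$ and locality radius less than $(2\,\mathrm{bw}(\varphi)+1)^{\mathrm{br}(\varphi)}$ can be computed in time $\exp_5(\mathrm{poly}(\ell)+\log\log d)$.*

### 3.2 Optimal bounds

For $i\in\{3,4\}$, write $E_i(\ell,d)$ for a bound of the form $\exp_i(O(\ell)+\log\log d)$ if $d\ge3$, and $\exp_{i-1}(O(\ell^2))$ if $d=2$.

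**Theorem 3.3.** *Let $\mathbf P$ be any numerical predicate collection. Given $d\ge2$, $\sigma$, and $\varphi\in\mathrm{FOCN}(\mathbf P)[\sigma]$, one can compute a $d$-equivalent hnf-formula $\psi$ with the same free variables and with locality radius less than*
$$D(\varphi)\le(\mathrm{bw}(\varphi)+1)^{\mathrm{br}(\varphi)},$$
*in each of the following two ways:*

**(a)** *in time $E_4(\ell,d)$, with $\mathrm{nqr}(\psi)\le\mathrm{nqr}(\varphi)$;*

**(b)** *in time $E_3(\ell,d)$, with $\mathrm{nqr}(\psi)\le3\|\varphi\|$.*

Neither algorithm consults the meaning of the predicates. Part (a) turns $\mathrm{FOC}(\mathbf P)$-formulas into formulas without number variables. Its proof also gives the following.

**Corollary 3.4.** *If $\mathbf P$ is unary, then a $d$-equivalent weak hnf-formula for $\varphi\in\mathrm{FO}(\mathbf P)[\sigma]$ can be computed in time $E_4(\ell,d)$.*

The lower bounds, proved in Section 6, show that (c) the radius, (d) the time in (b), and (e) the time in (a) are optimal. Part (f) shows that (b) needs many number quantifiers.

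**Theorem 3.3 (continued).**

**(c)** *For all $w,q\ge1$ there is a formula in $\mathrm{FOC}(\{\mathsf P_\exists\})$ of binding width $w$ and binding rank $q$ for which every 2-equivalent hnf-formula has locality radius at least $(w+1)^q-1$.*

**(d)** *Over a fixed signature, there are first-order sentences $\varphi_n$ of size $O(n)$ for which every 3-equivalent hnf-sentence, over any predicates, contains at least $\exp_3(n)$ distinct basic counting terms.*

**(e)** *Over a fixed signature, there are $\mathrm{FO}(\{\mathsf P_\le\})$-sentences $\varphi_n$ of size $O(n)$ for which every 3-equivalent hnf-sentence over $\{\mathsf P_\le\}$ without number quantifiers has size at least $\exp_4(n)$.*

**(f)** *There is a collection $\mathbf P$ with the following property. For $n\ge1$ and $1\le m\le2^n$, there is an $\mathrm{FO}(\mathbf P)$-sentence $\varphi_{m,n}$ of size $O(mn)$, over a signature of size $O(m)$, for which every 3-equivalent hnf-sentence $\psi$ over $\mathbf P$ with $\mathrm{nqr}(\psi)<m$ has size at least $\exp_4(n)$.*

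Taking $n=\lceil2\log m\rceil$ in (f) gives inputs of length $O(m\log m)$ and the lower bound $\exp_3(m^2)$. Hence $3\|\varphi\|$ in (b) cannot be replaced by $o(\|\varphi\|/\log\|\varphi\|)$.

Together with Theorem 3.1 and Corollary 3.4, the next theorem gives a dichotomy. The worst-case size of weak Hanf normal forms for $\mathrm{FO}(\{\mathsf R\})$ is 3-fold exponential if $\mathsf R$ is ultimately periodic, and 4-fold exponential otherwise.

**Theorem 3.5.** *Let $\mathsf R\subseteq\mathbb N$ not be ultimately periodic. Over a fixed signature, there are $\mathrm{FO}(\{\mathsf R\})$-sentences $\varphi_n$ of size $O(n)$ for which every 3-equivalent weak hnf-sentence, over any unary predicates, contains at least $\exp_4(n)$ distinct conditions of the form (1).*

## 4 Construction of hnf-formulas

Fix $d$, $\sigma$, and $\varphi$. All structures in this section are $d$-bounded. We replace each $\exists y\,\theta$ by $\mathsf P_\exists(\#(y).\theta)$, which changes the size by at most a constant factor.

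We only use spheres with at most $\ell$ centres and radius at most $2^\ell$. These have at most $\nu$ elements, where $\nu=\ell\, d^{2^\ell+1}$ for $d\ge3$ and $\nu=\ell(2^{\ell+1}+1)$ for $d=2$.

Call a quantity *moderate* if it is at most $2^{\nu^{O(\ell)}}$. Moderate quantities are bounded by $E_3(\ell,d)$. If $M$ is moderate, then so is $M^{O(\ell\log M)}$, and $2^M$ is bounded by $E_4(\ell,d)$. Each of our spheres has a description of length $\nu^{O(\ell)}$. So brute force computes the lists of types, the sphere-formulas, and all isomorphism tests in moderate time.

We repeatedly use the following fact.

> **(F)** If $\mathrm{dist}(\bar a,b)+s\le r$, then $\mathcal N_s(b)$ and the distances from $b$ to its elements are the same in $\mathcal A$ and in $\mathcal N_r(\bar a)$.

Indeed, consider a path of length at most $s$ starting in $b$. Every tuple that witnesses one of its edges lies inside $N_s(b)\subseteq N_r(\bar a)$.

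### 4.1 Profiles

The induction in [KS17] works with the sphere of a whole tuple. We record less: the spheres of distant groups of entries are stored separately, even if they overlap. Grouping variables by distance is a standard device in proofs of Gaifman-type theorems; see [GS18, DT26]. For $w=1$, the resulting radius agrees with Libkin's locality bounds [Lib00].

**Definition 4.1.** Let $D\ge1$. Two elements are *$D$-close* if their distance is at most $D$. Let $\bar a=(a_i)_{i\in I}$, where $I$ is a finite set of variables. Let $G$ be the graph on $I$ that joins distinct $i,j$ when $a_i,a_j$ are $D$-close. Its connected components are the *$D$-clusters* of $\bar a$. The *$D$-profile* of $\bar a$ is $(G,(\alpha_C)_C)$, where, for each cluster $C$, the type $\alpha_C\in\mathcal L_{D-1}(|C|)$ is isomorphic to $\mathcal N_{D-1}(\bar a_C)$.

Let $\Pi_D(I)$ be the set of all pairs consisting of a graph on $I$ and one type from $\mathcal L_{D-1}(|C|)$ for each of its components $C$. This set has moderate size, and it is a singleton if $I=\emptyset$. Some of its members are not the profile of any tuple. On these, our procedures may return any object of the required kind and size.

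**Lemma 4.2.** *The following can be computed in moderate time.*

1. *The $D$-profile of $\bar a_J$ from the $D'$-profile of $\bar a$, for $J\subseteq I$ and $D\le D'$. We call the former the* restriction *of the latter.*
2. *The truth value of a relational atom or equality at $\bar a$ from the 1-profile of $\bar a$.*
3. *The $D$-profile of $\bar a$ from $\mathcal N_{D-1}(\bar a)$, for $D\ge2$.*

*Proof.* (1) Every $D$-cluster of $\bar a_J$ is contained in a $D'$-cluster of $\bar a$. If $D=D'$, closeness is recorded in the graph. If $D<D'$, it can be read from the types of the $D'$-clusters by (F). The required spheres can be read from these types as well.

(2) The atom is false unless all its variables lie in one cluster. In that case, the type of the cluster decides it.

(3) Consider a path of length at most $D$ between two entries. All edges except possibly the last are witnessed within distance $D-1$ of its first vertex. The last edge is witnessed within distance $1\le D-1$ of its last vertex. So closeness is visible in the sphere, and (F) gives the types of the clusters. ∎

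**Lemma 4.3.** *Let $I\ne\emptyset$ and $K$ be disjoint with $|K|\le k$, and suppose that $k\ge1$ or $|I|=1$. Let $H$ be a graph on $I\cup K$ in which every vertex is connected to $I$. For $\bar a\in A^I$, call $\bar b\in A^K$* admissible *if every edge of $H$ joins $D$-close entries of $(\bar a,\bar b)$.*

*Put $r=(k+1)D-1$. Then the admissible tuples $\bar b$, and the $D$-profiles of $(\bar a,\bar b)$ for these tuples, are the same in $\mathcal A$ and in $\mathcal N_r(\bar a)$.*

*Proof.* Let $\bar b$ be admissible in $\mathcal A$. An index at distance $h$ from $I$ in $H$ has its entry within distance $hD$ of $\bar a$, and $h\le k$. By (F), the $(D-1)$-spheres of all entries are preserved.

At most one index has distance exactly $k$ from $I$. So of any two distinct indices, one has its entry within distance $(k-1)D$ of $\bar a$. Since $kD\le r$, fact (F) shows that $D$-closeness of the two entries is preserved in both directions. Thus $\bar b$ is admissible in the sphere and yields the same profile.

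Conversely, distances cannot shrink on passing to a substructure. So a tuple that is admissible in the sphere is admissible in $\mathcal A$. ∎

The next lemma is the counterpart of [KS17, Lemma 4.3] for profiles. As there, distant tuples are counted by subtracting those that come too close.

**Lemma 4.4.** *Let $I,K$ be disjoint, $k=|K|\ge1$, and $D'=(k+1)D$. For $\rho\in\Pi_{D'}(I)$ and $\tau\in\Pi_D(I\cup K)$, one can compute in moderate time a simple counting term $p_{\rho,\tau}$ with the following properties. It has no number variables, its radius is at most $kD-1$, and whenever $\bar a\in A^I$ has $D'$-profile $\rho$,*
$$p_{\rho,\tau}^{\mathcal A}=\big|\{\bar b\in A^K:(\bar a,\bar b)\text{ has $D$-profile }\tau\}\big|.$$

*Proof.* Let $\tau=(G,(\alpha_C)_C)$. Say that a tuple *fits* a component $C$ of $G$ if its subtuple on $C$ has $D$-profile $(G[C],\alpha_C)$. Let $Y$ be the set of unordered pairs of indices from different components of $G$.

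A tuple has profile $\tau$ if, and only if, it fits all components and no pair in $Y$ is $D$-close. By inclusion–exclusion, the desired number is
$$\sum_{F\subseteq Y}(-1)^{|F|}\,n_F,\tag{2}$$
where $n_F$ counts the $\bar b$ for which $(\bar a,\bar b)$ fits all components and all pairs in $F$ are $D$-close.

Fix $F$, and let $H$ be $G$ with the pairs in $F$ added as edges. Each requirement in the definition of $n_F$ concerns a single component $W$ of $H$. Hence $n_F=\prod_W n_{F,W}$, where $n_{F,W}$ counts the tuples in $A^{W\cap K}$ meeting the requirements on $W$. These requirements depend only on the $D$-profile of the subtuple on $W$. They also force every edge of $H[W]$ to join $D$-close entries.

*Case 1: $W\cap I\ne\emptyset$.* On a simple path in $H$, two consecutive vertices from $I$ are at most $k+1$ edges apart. Therefore $n_{F,W}=0$ unless $W\cap I$ lies in one $D'$-cluster $C'$ of $\bar a$.

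If it does, apply Lemma 4.3 to the index sets $C'$ and $W\cap K$, and to $H[W]$ with the vertices of $C'\setminus W$ added as isolated vertices. It shows that $n_{F,W}$ can be computed inside $\mathcal N_{D'-1}(\bar a_{C'})$, whose type is part of $\rho$. So $n_{F,W}$ is an integer computable from $\rho$.

*Case 2: $W\subseteq K$.* Choose $y\in W$. Apply Lemma 4.3 to $\{y\}$ and $W\setminus\{y\}$, with $k-1$ in place of $k$. For a given value $b$ of $y$, the number of ways to complete the tuple is an integer $c_\alpha$ that depends only on the type $\alpha$ of $\mathcal N_{kD-1}(b)$. Thus
$$n_{F,W}=\sum_{\alpha\in\mathcal L_{kD-1}(1)}c_\alpha\cdot\#(y).\mathrm{sph}_\alpha(y).$$

Substituting into (2) gives $p_{\rho,\tau}$. There are at most $2^{\ell^2}$ sets $F$, and each coefficient is found by inspecting at most $\nu^\ell$ tuples in a type. ∎

### 4.2 Truth values as coefficients

Extend numerical conditions and simple counting terms by one rule: if $\chi$ is a condition, then the *bracket* $[\chi]$ is a term. Its value is 1 if $\chi$ holds, and 0 otherwise. We call the results *bracket expressions*. Their number quantifier rank also counts quantifiers inside brackets.

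**Proposition 4.5.** *Let $\xi$ be a subexpression of $\varphi$, let $I$ be its set of free structure variables, and let $\rho\in\Pi_{D(\xi)}(I)$. One can compute in moderate time a bracket expression $\xi_\rho$ that has the same value as $\xi$ whenever the tuple assigned to $I$ has profile $\rho$.*

*Its radius is less than $D(\xi)$, its free variables are free number variables of $\xi$, and $\mathrm{nqr}(\xi_\rho)\le\mathrm{nqr}(\xi)$. Its brackets are nested at most $\ell$ deep.*

*Proof.* We use induction on $\xi$. A profile used as a subscript is always understood to be restricted as in Lemma 4.2(1).

Relational atoms and equalities become *true* or *false*, by Lemma 4.2(2). Integers and number variables are unchanged. The translation commutes with $\neg$, $\vee$, $\exists\kappa$, $+$, $\cdot$, and numerical predicates. Finally, if $K$ is the set of variables in $\bar y$, put
$$(\#\bar y.\theta)_\rho\;:=\sum_{\tau\in\Pi_{D(\theta)}(I\cup K)}[\theta_\tau]\cdot p_{\rho,\tau}.\tag{3}$$

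To verify (3), fix an assignment in which the tuple $\bar a$ assigned to $I$ has profile $\rho$. If no tuple $(\bar a,\bar b)$ has profile $\tau$, then $p_{\rho,\tau}$ has value 0. Otherwise, by induction, $\theta_\tau$ gives the truth value of $\theta$ at every such tuple; note that $\theta_\tau$ has no free structure variables. So (3) has the correct value.

Choose one moderate number $M$ that bounds the size of (3), not counting the formulas $\theta_\tau$, for all counting terms in $\varphi$ and all $\rho$. Induction gives $\|\xi_\rho\|\le M^{O(\|\xi\|)}$, which is moderate. The same recursion bounds the time. The remaining claims are immediate from the construction. ∎

It now suffices to remove the brackets. Suppose that, for each $\rho$, we have a numerical condition $\chi_\rho$ that agrees with $\varphi$ whenever the free structure variables $\bar x$ have profile $\rho$. If $\bar x$ is empty, there is only one $\rho$, and we take $\psi=\chi_\rho$. Otherwise, for $D=D(\varphi)\ge2$, take
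$$\psi:=\bigvee_{\alpha\in\mathcal L_{D-1}(|\bar x|)}\big(\mathrm{sph}_\alpha(\bar x)\wedge\chi_{\rho(\alpha)}\big),\tag{4}$$
where $\rho(\alpha)$ is given by Lemma 4.2(3).

If $D(\varphi)=1$, then $\varphi$ contains no $\#$. In place of $\chi_{\rho(\alpha)}$ we then use $\varphi$ itself, with its relational atoms and equalities replaced by their truth values in $\alpha$. If a free number variable has disappeared, we restore it by adding a tautology.

*Proof of Theorem 3.3(a).* We remove brackets from the inside out. Suppose that the outermost brackets in $\mathsf P(\bar t)$ are $[\chi_1],\dots,[\chi_s]$, and that the $\chi_j$ have already been replaced by equivalent conditions $\chi_j^*$ without brackets. Replace $\mathsf P(\bar t)$ by
$$\bigvee_{J\subseteq\{1,\dots,s\}}\Big(\bigwedge_{j\in J}\chi_j^*\wedge\bigwedge_{j\notin J}\neg\chi_j^*\wedge\mathsf P(\bar t^{\,J})\Big),$$
where $\bar t^{\,J}$ has 1 in place of the $j$-th bracket for $j\in J$, and 0 otherwise. This preserves equivalence and does not increase the radius or the number quantifier rank.

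The case distinction ranges over the brackets of the *original* expression $\varphi_\rho$, not over the atomic conditions created at deeper levels. So $s\le S:=\|\varphi_\rho\|$, and each nesting level multiplies the size by $O(2^S)$. The total size and time are $2^{O(\ell S)}$. As $S$ is moderate, (4) is computed in time $E_4(\ell,d)$. ∎

*Proof of Corollary 3.4.* Here $K=\{y\}$ in every application of Lemma 4.4. In (2), the summands in which $y$ is not isolated in $H$ are constants.

The other summands exist only if $y$ is isolated in $G$, say with type $\alpha$. They add up to $\#(y).\mathrm{sph}_\alpha(y)$ if the rest of $\tau$ is the restriction of $\rho$, and to 0 otherwise. We use this expression in $p_{\rho,\tau}$.

For fixed $\rho$, different $\tau$ then contribute different basic counting terms. After the case distinction, each sum (3) is therefore an integer plus a sum of distinct basic counting terms of equal radius. Such a sum can be written as in (1). ∎

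### 4.3 Verifying sums with number quantifiers

Let $u$ be the sum of the basic counting terms for the types in $\mathcal L_0(1)$. Its value is $|A|$. For a tuple $\bar\lambda$ of $k$ number variables, put
$$\langle\bar\lambda\rangle:=\sum_{i=0}^{k-1}\lambda_i\,(u+1)^i.$$
As $\bar\lambda$ ranges over $\{0,\dots,|A|\}^k$, this term ranges over
$$V_k:=\{0,\dots,(|A|+1)^k-1\}\supseteq\{0,\dots,|A|^k\}.$$
So a quantifier over $V_k$ can be written with $k$ number quantifiers on fresh variables.

The test in the next lemma is a form of fingerprinting by residues. We round the residues, so that the numbers to be added are bounded independently of the structure.

**Lemma 4.6.** *Let $k,N\ge1$. Let $\chi_1,\dots,\chi_N$ be numerical conditions, and let $p_1,\dots,p_N,v$ be simple counting terms. One can construct a numerical condition $\mathrm{Sum}$ such that*
$$\mathrm{Sum}\iff v=\sum_{i=1}^N[\chi_i]\,p_i$$
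*whenever $v$, all $p_i$, and the sum have values in $V_k$. Moreover,*
$$\mathrm{nqr}(\mathrm{Sum})\le k+\max\{k,\mathrm{nqr}(\chi_1),\dots,\mathrm{nqr}(\chi_N)\}.$$
*The condition is assembled from $(2N)^{O(\log 2N)}$ copies of the $\chi_i$ and of formulas whose size is polynomial in $k$, $N$, $\|u\|$, $\|v\|$, and the $\|p_i\|$.*

*Proof.* Let $e=\sum_i[\chi_i]p_i-v$, so that $|e|\in V_k$. For $m\ge1$, consider the integer
$$Z(m):=\sum_{i=1}^N[\chi_i]\Big\lfloor\frac{Np_i}{m}\Big\rfloor-\Big\lfloor\frac{Nv}{m}\Big\rfloor.$$
Each rounding loses less than 1, so
$$-N<Z(m)-\frac{Ne}{m}<1.$$
If $e=0$, then $Z(m)\in\{-N+1,\dots,0\}$ for every $m\ge1$. If $e\ne0$ and $m=|e|$, then $Ne/m=\pm N$, and hence $Z(m)\bmod 2N\in\{1,\dots,N\}$. These two sets of residues modulo $2N$ are disjoint. Consequently,
$$e=0\iff\neg\exists m\in V_k\ \big(m\ge1\ \wedge\ Z(m)\bmod2N\in\{1,\dots,N\}\big).\tag{5}$$

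It remains to express the residue of $Z(m)$. For $p\in V_k$, $m\ge1$, and $0\le j<2N$, we have $\lfloor Np/m\rfloor\equiv j\pmod{2N}$ if, and only if,
$$\exists c\in V_k\ \big((2Nc+j)\,m\le Np<(2Nc+j+1)\,m\big).\tag{6}$$
The witness $c$ is at most $p$, so it does lie in $V_k$. Thus the residue of each of the $N+1$ summands of $Z(m)$ is described by a Boolean combination of formulas (6) and at most one $\chi_i$.

For a block of several summands, split the block into halves. The block has residue $j$ if, and only if, for some $j'$ the halves have residues $j'$ and $j-j'$. Write this as a disjunction over $j'$. The recursion has depth $\lceil\log(N+1)\rceil$, multiplies the size by $O(N)$ at each level, and adds no quantifiers.

We let $\mathrm{Sum}$ be the right-hand side of (5). No $\chi_i$ lies in the scope of a quantifier from (6), which gives the bound on the rank. ∎

*Proof of Theorem 3.3(b).* For every subformula $\theta$ and profile $\rho$, we construct a numerical condition $\theta^\circ_\rho$ that agrees with $\theta$ whenever the free structure variables have profile $\rho$. Relational atoms, equalities, Boolean connectives, and number quantifiers are treated as in Proposition 4.5.

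Let $\theta=\mathsf P(\bar t)$. Let $\#\bar y_j.\theta_j$, for $1\le j\le h$, be the outermost occurrences of $\#$-terms in $\bar t$, and let $k_j=|\bar y_j|$. Choose tuples $\bar\lambda_j$ of $k_j$ fresh number variables. Let $\mathrm{Sum}_j$ be the condition from Lemma 4.6, with $k=k_j$, for the equation
$$\langle\bar\lambda_j\rangle=\sum_\tau\big[(\theta_j)^\circ_\tau\big]\cdot p_{\rho,\tau},$$
where the sum is formed as in (3). Put
$$\theta^\circ_\rho:=\exists\bar\lambda_1\cdots\exists\bar\lambda_h\Big(\bigwedge_{j=1}^h\mathrm{Sum}_j\ \wedge\ \mathsf P(\bar t')\Big),$$
where $\bar t'$ has $\langle\bar\lambda_j\rangle$ in place of the $j$-th $\#$-term.

Suppose that the free structure variables have profile $\rho$. By the argument for (3), the $j$-th sum has the value of $\#\bar y_j.\theta_j$. This value and those of the terms $p_{\rho,\tau}$ count sets of $k_j$-tuples, so they lie in $V_{k_j}$. Thus Lemma 4.6 applies, and $\theta^\circ_\rho$ is correct.

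Let $b(\theta)$ be the sum of the lengths of all tuples bound by $\#$ in $\theta$. We claim that $\mathrm{nqr}(\theta^\circ_\rho)\le\mathrm{nqr}(\theta)+3b(\theta)$. The only non-trivial inductive step is the one above. There, the rank is at most
$$\sum_jk_j+\max_j\big(2k_j+\mathrm{nqr}(\theta_j)+3b(\theta_j)\big)\le\mathrm{nqr}(\theta)+3b(\theta).$$
For the original input formula, $\mathrm{nqr}(\varphi)+b(\varphi)\le\|\varphi\|$. Hence the rank is at most $3\|\varphi\|$.

Choose a moderate $M$ that bounds the numbers of profiles, the sizes of the terms $p_{\rho,\tau}$, and $\|u\|$. Each of the at most $\ell$ nesting levels of $\#$ multiplies the size and time by $M^{O(\log M)}$. The total is $M^{O(\ell\log M)}$, which is moderate. The term $u$ has radius 0, so the radius bound is preserved. We finish with (4). ∎

## 5 Applications

The algorithms below run on a random access machine with logarithmic word size and a unit-cost oracle for the numerical predicates. They evaluate bracket expressions directly.

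### 5.1 Fixed-parameter model checking

**Theorem 5.1.** *Whether $\varphi\in\mathrm{FOCN}(\mathbf P)[\sigma]$ holds in a $d$-bounded structure $\mathcal A$ under a given assignment, whose numbers fit into machine words, can be decided in time*
$$E_3(\ell,d)\cdot|A|^{\max\{1,\mathrm{nqr}(\varphi)\}}.$$

*Proof.* Compute the profile $\rho$ of the assigned tuple and the expression $\varphi_\rho$. Determine the values of all basic counting terms by inspecting the spheres of each element. This takes moderate time per element.

Now evaluate $\varphi_\rho$ recursively. Each of its subexpressions is evaluated at most $(|A|+1)^{\mathrm{nqr}(\varphi)}$ times, and every intermediate number occupies a moderate number of words. ∎

The parameter dependence in [KS17, Theorem 5.1] is 5-fold exponential. Ours is optimal unless $\mathrm{FPT}=\mathrm{AW}[*]$. If these classes differ, even first-order model checking on binary trees is impossible in time $\exp_3(o(\|\varphi\|))\cdot\mathrm{poly}(|A|)$ [FG04].

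### 5.2 Hanf-locality rank

Let $\varphi(\bar x)$ have no free number variables. Its *Hanf-locality rank* is the least $r$ with the following property: $\varphi$ agrees on $(\mathcal A,\bar a)$ and $(\mathcal B,\bar b)$ whenever some bijection $f:A\to B$ satisfies $\mathcal N_r(\bar a,c)\cong\mathcal N_r(\bar b,f(c))$ for all $c\in A$.

**Corollary 5.2.** *The Hanf-locality rank of $\varphi$ is less than $D(\varphi)$. In particular, it is less than $(w+1)^q$ for a first-order formula with at most $q$ nested blocks of at most $w$ like quantifiers.*

*Proof.* Such a bijection preserves the universe size, the type of the distinguished tuple, and all basic counting terms of radius at most $r$. Apply Theorem 3.3 with a common degree bound for the two structures. For the second claim, write each quantifier block with a single $\#$. ∎

### 5.3 Query evaluation on dynamic databases

In the setting of [BKS17], a database of degree at most $d$ is changed by inserting or deleting single tuples.

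**Corollary 5.3.** *For $\varphi(\bar x)\in\mathrm{FOC}(\mathbf P)[\sigma]$, the number of result tuples, or the truth value if $\varphi$ is a sentence, can be maintained with initialisation and update time $E_3(\ell,d)$. It can be returned in constant time.*

*Proof.* Apply Proposition 4.5 to $\#\bar x.\varphi$, or to $\varphi$ if it is a sentence. As in [BKS17, KS17], store the value of every basic counting term that occurs. An update changes only the types of elements near the updated tuple, and there are moderately many of these. Adjust the counters, evaluate the bracket expression again, and store the result. ∎

## 6 The lower bounds

*Proof of Theorem 3.3(c).* Use a binary symbol $E$ and a unary symbol $X$. Let $\delta_0(x,y):=x{=}y\vee E(x,y)$ and $\gamma_0(x):=X(x)$. With $\bar z=(z_1,\dots,z_w)$, define
$$\begin{aligned}
\delta_{q+1}(x,y)&:=\mathsf P_\exists\big(\#\bar z.(\delta_q(x,z_1)\wedge\dots\wedge\delta_q(z_{w-1},z_w)\wedge\delta_q(z_w,y))\big),\\
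\gamma_{q+1}(x)&:=\mathsf P_\exists\big(\#\bar z.(\delta_q(x,z_1)\wedge\dots\wedge\delta_q(z_{w-1},z_w)\wedge\gamma_q(z_w))\big).
\end{aligned}$$
Put $D=(w+1)^q$. By induction, $\delta_q$ expresses reachability in at most $D$ steps, and $\gamma_q$ says that $X$ is reachable in at most $D-1$ steps.

Take two disjoint directed paths with $D$ vertices each, and put the last vertex of one of them into $X$. Then $\gamma_q$ distinguishes the two first vertices. They lie in the same structure and have isomorphic $r$-spheres for all $r<D-1$. So no hnf-formula of radius less than $D-1$ distinguishes them. ∎

The other proofs use forests of labelled trees, following [FG04, BK12, KS17]. Let $\sigma_m$ consist of binary child relations $S_0,S_1$ and unary symbols $X,U_0,\dots,U_m$.

For $n\ge1$, a *pattern* is a complete ordered binary tree of height $2^n$ with a set $X$ of labelled nodes. The set $\mathcal T$ of patterns has size
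$$N=2^{2\exp_2(n)-1}=\tfrac12\exp_3(n)^2>\exp_3(n).$$
For $\bar x=(x_0,\dots,x_m)$ with $x_j\in\mathbb N^{\mathcal T}$, the forest $\mathcal F(\bar x)$ contains $x_{j,T}$ trees of pattern $T$ and *colour* $j$. Having colour $j$ means that the root lies in $U_j$; there are no other $U$-labels. These forests are 3-bounded.

A sphere with one centre lies within one tree. Hence **on these forests, every basic counting term is a linear form in $\bar x$ with integer coefficients.**

By [FG04, Lemma 25], there is a first-order formula $\pi_n(v,z,v',z')$ of size $O(n)$ which says that the same sequence of $S_0,S_1$-edges leads from $v$ to $z$ and from $v'$ to $z'$. Therefore
$$\mathrm{same}_n(v,v'):=\forall z\forall z'\big(\pi_n(v,z,v',z')\to(X(z)\leftrightarrow X(z'))\big)$$
says that the roots $v,v'$ carry the same pattern.

*Proof of Theorem 3.3(d).* Let
$$\varphi_n:=\exists v\exists v'\,(U_0(v)\wedge U_1(v')\wedge\mathrm{same}_n(v,v')).$$
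Suppose that a 3-equivalent hnf-sentence $\psi$ has fewer than $N-1$ distinct basic counting terms. Then some non-zero $h\in\mathbb Z^{\mathcal T}$ has coordinate sum 0 and is annihilated by the $x_1$-parts of all their linear forms.

Write $h=h^+-h^-$ with non-negative vectors of disjoint support. Let $x_0$ be the unit vector of a pattern in the support of $h^+$. The forests $\mathcal F(x_0,h^+)$ and $\mathcal F(x_0,h^-)$ have the same size and agree on all basic counting terms of $\psi$. So they agree on $\psi$, but only the first satisfies $\varphi_n$. Hence $\psi$ has at least $N-1\ge\exp_3(n)$ distinct basic counting terms. ∎

### 6.1 Normal forms with arbitrary polynomials

Define the following terms of size $O(n)$:
$$c_j(v):=\#(v').(U_j(v')\wedge\mathrm{same}_n(v,v')),\qquad s_j:=\#(v).\big(U_j(v)\wedge\mathsf P_\le(c_j(v),c_0(v))\big).$$
For $B\subseteq\mathcal T$, let $x_j(B):=\sum_{T\in B}x_{j,T}$. For $j\ge1$, let $C_{j,B}$ be the open cone of positive vectors with $x_{j,T}<x_{0,T}$ for $T\in B$ and $x_{j,T}>x_{0,T}$ for $T\notin B$. On the integer points of this cone, $s_j$ has the value $x_j(B)$.

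A non-empty open cone contains arbitrarily large integer boxes. So a non-zero polynomial cannot vanish on all its integer points.

The next proof adapts the boundary and scaling arguments known from algebraic decision trees; compare [Yao91].

*Proof of Theorem 3.3(e).* Let $\varphi_n:=\mathsf P_\le(\#(v).U_2(v),\,s_1)$. Consider forests in which all trees of colour 2 have one fixed pattern, and let $y$ be their number.

Let $\psi$ be a 3-equivalent hnf-sentence over $\{\mathsf P_\le\}$ without number quantifiers. On these forests, $\psi$ is a Boolean combination of inequalities $f_i(x_0,x_1,y)\ge0$, where the $f_i$ are integer polynomials with $\sum_i\deg f_i\le\|\psi\|$. We may discard the $f_i$ that are identically zero. Let $g_i$ be the homogeneous part of $f_i$ of highest degree, and let $g=\prod_ig_i\ne0$.

We claim that $y-x_1(B)$ divides $g$ for every $B\subseteq\mathcal T$. Otherwise $g(x_0,x_1,x_1(B))$ is a non-zero polynomial. So there is an integer point $p=(x_0,x_1,x_1(B))$ with $(x_0,x_1)\in C_{1,B}$ and $g(p)\ne0$.

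Let $e_y$ be the unit vector of the coordinate $y$. For every sufficiently large integer $t$, both $f_i(tp)$ and $f_i(tp+e_y)$ have the sign of $g_i(p)$, for all $i$. Thus $\psi$ agrees on the forests given by $tp$ and $tp+e_y$. But $\varphi_n$ holds in the first and fails in the second. This proves the claim.

The $2^N$ linear forms $y-x_1(B)$ are pairwise non-proportional. Therefore $\|\psi\|\ge\deg g\ge2^N\ge\exp_4(n)$. ∎

*Proof of Theorem 3.3(f).* Let $\mathbf P=\{\mathsf P_\le,\mathsf G_1,\mathsf G_2,\dots\}$, where $\mathsf G_m$ has arity $m$, and let
$$\varphi_{m,n}:=\mathsf G_m(s_1,\dots,s_m).$$
We define the $\mathsf G_m$ in stages, each of which decides the membership of finitely many tuples.

Enumerate all triples $(m,n,\psi)$ in which $m\le2^n$ and $\psi$ is an hnf-sentence over $\sigma_m$ with $\mathrm{nqr}(\psi)<m$ and $S:=\|\psi\|<\exp_4(n)$. The stage for such a triple ensures that $\psi$ and $\varphi_{m,n}$ differ on some forest. Since $2^{n+1}\le\exp_3(n)/4$,
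$$m\log(mS)<2^n(n+\exp_3(n))\le\tfrac14\exp_3(n)^2\le N-1.$$
In particular, $(mS)^m<2^N-1$.

Consider an occurrence of an atom $\mathsf G_m(t_1,\dots,t_m)$ in $\psi$. On forests, the $t_j$ are integer polynomials of degree at most $S$ in $\bar x$ and in at most $m-1$ number variables $\bar\kappa$. We bound an algebraic dependence between them by the usual dimension count.

Put $\Delta=(mS)^{m-1}$. There are $(\Delta+1)^m$ products $t_1^{a_1}\cdots t_m^{a_m}$ with $0\le a_j\le\Delta$. As polynomials in $\bar\kappa$ over the field $\mathbb Q(\bar x)$, they lie in a space of dimension at most
$$(m\Delta S+1)^{m-1}\le\Delta(\Delta+1)^{m-1}<(\Delta+1)^m.$$
So they are linearly dependent. Clearing denominators gives a non-zero integer polynomial $H(\bar x,z_1,\dots,z_m)$, of degree at most $\Delta$ in each $z_j$, with $H(\bar x,t_1,\dots,t_m)=0$ identically.

Let $H^*$ be the product of these polynomials over all occurrences of $\mathsf G_m$ in $\psi$. Its degree in each $z_j$ is at most $S\Delta<2^N-1$. For each $j$, the forms $x_j(B)$ with $B\ne\emptyset$ are $2^N-1$ distinct elements of $\mathbb Q(\bar x)$. Hence there are non-empty sets $B_1,\dots,B_m$ for which
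$$H^*(\bar x,x_1(B_1),\dots,x_m(B_m))$$
is a non-zero polynomial in $\bar x$.

Multiply this polynomial by $x_1(B_1)-c$ for each first coordinate $c$ of a tuple already decided for $\mathsf G_m$. The cone $\bigcap_jC_{j,B_j}$ is non-empty and open, so it contains an integer point $\bar x$ at which the product is non-zero.

Let $\bar z$ be the value of $(s_1,\dots,s_m)$ in $\mathcal F(\bar x)$. This tuple is still undecided. As $H^*(\bar x,\bar z)\ne0$, it also differs from every tuple at which $\psi$ tests $\mathsf G_m$ in this forest, whatever the values of the number variables.

The evaluation of $\psi$ in $\mathcal F(\bar x)$ involves only finitely many tuples. Decide those that are still undecided arbitrarily. This fixes the truth value of $\psi$. Then decide whether $\bar z\in\mathsf G_m$ so that $\varphi_{m,n}$ has the opposite value.

After all stages, exclude the tuples that were never decided. No enumerated $\psi$ is then 3-equivalent to its $\varphi_{m,n}$. ∎

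### 6.2 Predicates that are not ultimately periodic

Gallai's theorem (see [GRS90]) states the following. For every finite $P\subseteq\mathbb Z^k$ and every number of colours, each colouring of a sufficiently large integer cube contains a monochromatic set $a+\lambda P$ with an integer $\lambda\ge1$. Let $e_1,\dots,e_u$ be the unit vectors of $\mathbb Z^u$. Applying the theorem to $\{e_i-e_u:1\le i\le u\}$ in the lattice of vectors with coordinate sum 0 gives the next lemma.

**Lemma 6.1.** *For all $u\ge2$ and $c\ge1$ there is a $\Lambda$ with the following property. For every $c$-colouring of the points of $Q=\{-\Lambda,\dots,\Lambda\}^u$ with coordinate sum 0, there are $z\in Q$ and $1\le\lambda\le\Lambda$ such that $z+\lambda e_1,\dots,z+\lambda e_u$ are among these points and have the same colour.*

Chandra, Furst, and Lipton [CFL83] used this configuration for lower bounds in multiparty communication. Chattopadhyay et al. [CKK+07] used Ramsey theory to show that languages with a neutral letter and bounded multiparty complexity are regular. The following argument is in the same spirit.

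*Proof of Theorem 3.5.* We use the sentence from [KS17, Section 6], adapted to our colours:
$$\varphi_n:=\mathsf R\big(\#(v).(U_1(v)\wedge\exists v'(U_0(v')\wedge\mathrm{same}_n(v,v')))\big).$$
Let $\psi$ be a 3-equivalent Boolean combination of conditions $\mathsf Q_1(t_1),\dots,\mathsf Q_u(t_u)$ of the form (1), with arbitrary $\mathsf Q_i\subseteq\mathbb Z$. By repeating a condition, we may assume $u\ge2$.

On forests, each $t_i$ is an affine function of $(x_0,x_1)$. Let $a_i\in\mathbb Z^{\mathcal T}$ be its coefficient vector for $x_1$. Write $1_B$ for the characteristic vector of $B\subseteq\mathcal T$.

**Claim.** *For every non-empty $B\subseteq\mathcal T$, the vector $1_B$ is a rational multiple of some $a_i$.*

The vectors $1_B$ are pairwise non-proportional. So the claim yields at least $2^N-1\ge\exp_4(n)$ distinct conditions, as required.

Suppose that the claim fails for $B$. Fix $x_0=1_B$, so that $\varphi_n$ says $1_B\cdot x_1\in\mathsf R$. For each $i$, there is an $h_i\in\mathbb Z^{\mathcal T}$ with $a_i\cdot h_i=0$ and $1_B\cdot h_i\ne0$. After scaling, all the numbers $1_B\cdot h_i$ equal one positive integer $\Delta$.

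Take $\Lambda$ and $Q$ from Lemma 6.1 for $4^u$ colours. For every sufficiently large integer $m$, choose $y_m\in\mathbb N^{\mathcal T}$ with $1_B\cdot y_m=m$ and with all coordinates at least $\Lambda\sum_i\|h_i\|_\infty$. For $z\in Q$, let $V_m(z)\in\{0,1\}^u$ list the truth values of the $u$ conditions in
$$\mathcal F\Big(1_B,\ y_m+\sum_iz_ih_i\Big).$$
The $i$-th entry of $V_m(z)$ does not depend on $z_i$. Moreover, $V_m(z)$ determines the truth value of $\psi$, and hence whether $m+\Delta\sum_iz_i\in\mathsf R$.

Given two sufficiently large integers $m,m'$, colour each point $z$ of coordinate sum 0 by the pair $(V_m(z),V_{m'}(z))$. Let $z$ and $\lambda$ be as in Lemma 6.1, so that $z$ has coordinate sum $-\lambda$.

For each $i$, the vectors $V_m(z)$ and $V_m(z+\lambda e_i)$ have the same $i$-th entry. The latter vectors all coincide, so $V_m(z)=V_m(z+\lambda e_1)$. The same holds for $m'$. Therefore, with one common $\lambda\in\{1,\dots,\Lambda\}$,
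$$m\in\mathsf R\iff m-\Delta\lambda\in\mathsf R\qquad\text{and}\qquad m'\in\mathsf R\iff m'-\Delta\lambda\in\mathsf R.$$

Thus, if the characteristic sequence of $\mathsf R$ has the same $\Delta\Lambda$ symbols immediately before $m$ as before $m'$, it has the same symbol at $m$ and at $m'$. By the pigeonhole principle, some sufficiently large $m<m'$ are preceded by the same $\Delta\Lambda$ symbols. By induction, $m+j\in\mathsf R\iff m'+j\in\mathsf R$ for all $j\ge0$.

So $\mathsf R$ is ultimately periodic. This contradiction proves the claim and the theorem. ∎
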